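\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[nocompress]{cite}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Predecessor}{\ensuremath{\mathsf{predecessor}}}
\newcommand{\Insert}{\ensuremath{\mathsf{insert}}}
\newcommand{\Delete}{\ensuremath{\mathsf{delete}}}
\newcommand{\Compress}{\ensuremath{\mathsf{compress}}}
\newcommand{\pre}[2]{{#1}|_{#2}}

\title{Predecessor on the Ultra-Wide Word RAM by Hashing Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit dynamic predecessor search on the ultra-wide word RAM, a model of vector processors. Bille, G{\o}rtz, and Stordalen [SWAT, 2022; Algorithmica, 2024] achieved linear space, worst-case constant query time, and amortized expected constant update time, using ultrawords of $w^{1+\epsilon}$ bits for any fixed $\epsilon>0$. We give a simpler proof of their theorem. Each gap between two consecutive elements is entered into hash tables under $O(1/\epsilon)$ prefixes of its endpoints. These entries depend on nothing but the gap, so an update merely exchanges one gap for two, or two for one. A single construction covers every $\epsilon$. It maintains no trie, does not split the set into blocks, and performs no scattered writes.
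\end{abstract}

\section{Introduction}

In the \emph{predecessor problem} we store a changing set $S$ of $n$ integers, each of $w$ bits, and must support three operations.
\begin{itemize}
    \item $\Predecessor(x)$: report $\max\{y\in S \mid y\leq x\}$, if it exists.
    \item $\Insert(x)$: replace $S$ by $S\cup\{x\}$.
    \item $\Delete(x)$: replace $S$ by $S\setminus\{x\}$.
\end{itemize}
Classic word RAM solutions include van Emde Boas trees~\cite{Boas1977}, $x$-fast and $y$-fast tries~\cite{Willard1983}, and fusion trees~\cite{FW1993}; see also the survey~\cite{NR2020}. P\u{a}tra\c{s}cu and Thorup~\cite{PT2014} determined the optimal randomized time per operation in that model, and in general it is not constant.

The \emph{ultra-wide word RAM} (UWRAM) of Farzan et al.~\cite{FLNS2015} has, in addition to ordinary words, \emph{ultrawords} that hold many words at once and can be filled from unrelated memory addresses in one step. Farzan et al.\ obtained constant time operations in this model with $O(w2^w)$ space. Bille, G{\o}rtz, and Stordalen~\cite{BGS} brought the space down to $O(n)$ with randomized updates, first for ultrawords of $w^2$ bits and then for ultrawords of $w^{1+\epsilon}$ bits. Theirs is the only earlier proof of this result that we know of.

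\subsection{Our Results}
We give a simpler proof of the full theorem of~\cite{BGS}, in the same model.

\begin{theorem}[Bille, G{\o}rtz, and Stordalen]\label{thm:main}
Fix $\epsilon>0$. On a UWRAM with ultrawords of $w^{1+\epsilon}$ bits, a set of $n$ $w$-bit integers can be maintained in $O(n)$ space so that $\Predecessor$ takes worst-case constant time, while $\Insert$ and $\Delete$ take amortized expected constant time.
\end{theorem}

We take two word RAM results without proof, both of which are also used in~\cite{BGS}. One finds the most significant set bit of a word in constant time~\cite{FW1993}. The other is the dynamic fusion tree~\cite{PT2014}, which we use only while $n\leq 2w$, to remove an additive $O(w)$ from the space bound.

\subsection{Techniques}
For $\epsilon=1$, the solution in~\cite{BGS} maintains a compacted trie whose edges point to the smallest and largest leaves below them in a sorted list. One update can invalidate $\Theta(w)$ of these pointers, and they are repaired by a scattered write. For smaller $\epsilon$ a second construction is used. It cuts $S$ into blocks of $\Theta(w)$ elements, keeps each block in a dynamic fusion tree, and rebalances the blocks as they grow and shrink. Their separators are stored in an uncompacted trie, which is searched with the help of a B-tree of masks.

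We store the \emph{gaps} between consecutive elements instead. To see why this helps, let $\epsilon=1$ and enter each gap $[a,b)$ in a dictionary under the longest common prefix of $a$ and $b$. Distinct gaps get distinct prefixes, and every $x\in[a,b)$ begins with the prefix of its gap. So a query looks up all $w$ proper prefixes of $x$ at once and keeps the gap that contains $x$, and an update changes three gaps. For general $\epsilon$ we can afford only $k=w^\epsilon$ lookups at a time, so we determine the length of the common prefix one base-$k$ digit at a time. Three dictionary entries per gap and digit ensure that each round either finds the gap or reveals the next digit. Thus both the pointers and the blocks disappear. We also choose a hash function whose range can be reduced by masking, which avoids the double-width multiplication of~\cite{BGS}.

Several ingredients are borrowed. From~\cite{BGS} we keep the plan of a $k$-way search over prefix lengths by parallel lookups in a two-level hash table, and the treatment of small sets. Searching over the lengths of hashed prefixes goes back to Willard~\cite{Willard1983}, and testing several lengths at once to Beame and Fich~\cite{BF2002}. Placing an interval at the lowest common ancestor of its endpoints is the idea of the interval tree~\cite{Edelsbrunner1980}. Our counters play the role of the markers of Waldvogel et al.~\cite{WVTP1997}, and rounded prefix lengths also underlie z-fast tries~\cite{BBV2010}. Our entries for the two endpoints resemble the minimum and maximum kept at each node of a van Emde Boas tree. The hashing is standard~\cite{Dietzfelbinger1996, DKMHRT1994, FKS1984}. Our contribution is the arrangement of these ideas in Section~\ref{sec:gaps}, in which each gap is stored without regard to the others.

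\subsection{Outline}
Section~\ref{sec:model} recalls the model and isolates our only use of ultrawords. Section~\ref{sec:dictionary} puts a standard dictionary in a suitable form. Section~\ref{sec:gaps} presents the data structure and proves Theorem~\ref{thm:main}.

\section{The Ultra-Wide Word RAM Model}\label{sec:model}
We use the model of~\cite{BGS}. It contains a word RAM with multiplication, where the word size $w$ is even, an address fits in a word, and a random word can be drawn in constant time. As usual, the sequence of operations does not depend on our random choices. An ultraword consists of $k=\lfloor w^\epsilon\rfloor$ words, its \emph{components}, and counts as $k$ words of space. We may assume $2\leq k\leq w$, since surplus components can be ignored, and since $k<2$ implies that $w$ is bounded by a constant. We need the following constant time operations of the model.
\begin{itemize}
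    \item Shifts and bitwise operations on ultrawords.
    \item Componentwise addition, subtraction, and multiplication modulo $2^w$, and componentwise comparison with results in $\{0,1\}$.
    \item The \emph{scattered read}, which replaces each component by the contents of the memory cell that it addresses. Addresses may repeat.
    \item $\Compress$, which collects the lowest bits of the $k$ components in one word.
\end{itemize}

By a \emph{straight-line program} we mean a fixed sequence of $O(1)$ word instructions, each of which is an addition, subtraction, multiplication, bitwise operation, comparison, right shift by $w/2$, or memory read. Such a program has no jumps, but it can test equality with two comparisons, and it can choose between two values by multiplying them by test results.

Suppose that a straight-line program computes a bit $f(i)$ from an index $i$ and $O(1)$ other words. We can run it for all $i\in\{0,\ldots,k-1\}$ at once by turning each variable into an ultraword. The index becomes the constant $I=\langle k-1,\ldots,1,0\rangle$. Every other input or constant is copied to all components as in~\cite{BGS}: write it to a reserved cell at address $0$ and apply a scattered read to the zero ultraword. A shift by $w/2$ becomes an ultraword shift followed by masking each component with $2^{w/2}-1$, and every other instruction has a direct counterpart in the list above. Finally, we $\Compress$ the output and, if the result is nonzero, find its most significant set bit in constant time~\cite{FW1993}. This proves the following.

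\begin{lemma}\label{lem:parallel}
Let $f$ be a $0/1$-valued function computed by a straight-line program. Given $I$, we can find the largest $i\in\{0,\ldots,k-1\}$ with $f(i)=1$, or report that there is none, in worst-case constant time.
\end{lemma}

\section{The Straight-Line Dictionary}\label{sec:dictionary}
A \emph{dictionary} $D$ assigns to every two-word key $q$ a value $D[q]$ of at most two words. Initially all values are zero. We need a dictionary whose lookups are straight-line programs, and dynamic perfect hashing~\cite{DKMHRT1994} with a suitable hash function provides one.

Cut $q$ into half-words $q_1,\ldots,q_4$, draw random words $\alpha_0,\ldots,\alpha_4$, and let
\[
    g(q)=\big((\alpha_0+\alpha_1q_1+\cdots+\alpha_4q_4)\bmod 2^w\big)\gg w/2 .
\]
This is vector multiply-shift hashing~\cite{Dietzfelbinger1996, Thorup2015}, which maps any two distinct keys to independent, uniformly random half-words. A \emph{hash function} $h=2^{w/2}g_1+g_2$ concatenates two independent functions of this kind. For a power of two $m\leq 2^w$, two distinct keys then collide modulo $m$ with probability $1/m$. Moreover, $h(q)\bmod m=h(q)\mathbin{\&}(m-1)$ is computed by a straight-line program from $q$, $m$, and the coefficients of $h$.

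Dynamic perfect hashing keeps a hash function $h$ and an array of $m$ records. Record $j$ holds a hash function $h_j$ and the address and size $m_j\geq1$ of a table $T_j$. All sizes are powers of two. If $D[q]\neq0$, then the pair $(q,D[q])$ is stored in
\[
    T_j[\,h_j(q)\bmod m_j\,],\qquad\text{where } j=h(q)\bmod m,
\]
and all other slots have value zero. The collision bound above suffices to maintain this layout in linear space and amortized expected constant time per assignment~\cite{DKMHRT1994}. For completeness, Appendix~\ref{sec:appendix} gives the standard proofs of this fact and of the property of $g$.

To look up $q$, we compute $j$, read record $j$, read the displayed slot, and multiply its value by the result of testing whether its key equals $q$. None of these steps branches, so we have the following.

\begin{lemma}\label{lem:dictionary}
A dictionary with $N$ nonzero values can be stored in $O(N+1)$ words so that $D[q]$ is computed by a straight-line program and can be assigned in amortized expected constant time.
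\end{lemma}

\section{The Gap Table}\label{sec:gaps}
We now prove Theorem~\ref{thm:main}. Until Section~\ref{sec:linear} we allow $O(n+w)$ space, and we assume that the \emph{sentinels} $0$ and $2^w-1$ always belong to $S$ and that all arguments satisfy $x<2^w-1$.

\subsection{Data Structure}\label{sec:structure}
Write $\pre{x}{\ell}$ for the string of the $\ell$ most significant bits of $x$, with $\pre{x}{\ell}=\pre{x}{w}$ when $\ell>w$. A \emph{gap} is an interval $[a,b)$ where $a<b$ are consecutive elements of $S$. Every $x$ lies in exactly one gap, and the left endpoint of that gap is the predecessor of $x$. The \emph{depth} of $[a,b)$ is the length $d<w$ of the longest common prefix of $a$ and $b$.

Let $r=\lceil\log_k w\rceil=O(1/\epsilon)$, and call $1,k,\ldots,k^{r-1}$ the \emph{scales}. Let $d_s=s\lfloor d/s\rfloor$, so that $d_s\leq d<d_s+s$. The \emph{gap table} consists of three dictionaries $L$, $R$, and $C$ from Lemma~\ref{lem:dictionary}. For every gap $[a,b)$, of depth $d$, and every scale $s$, we
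\begin{itemize}
    \item store $[a,b)$ in $L$ under the key $\pre{a}{d_s+s}$,
    \item store $[a,b)$ in $R$ under the key $\pre{b}{d_s+s}$, and
    \item add one to the counter $C[\pre{a}{d_s}]$.
\end{itemize}
All other values are zero, which in $L$ and $R$ stands for the empty interval $[0,0)$.

Two different gaps never use the same key in $L$. Indeed, $\pre{a}{d_s+s}$ is a prefix of $a$ but not of $b$. The integers with a given prefix form an interval, so $a$ is the largest element of $S$ with this prefix, and hence the key determines the gap. Likewise, a key in $R$ determines $b$ as the smallest element of $S$ with that prefix.

We also store the constant $I$ and an array $M[0..w]$, where the word $M[\ell]$ has ones in exactly its $\ell$ leading positions. The string $\pre{x}{\ell}$ is represented by the two-word key $(\ell',\,x\mathbin{\&}M[\ell'])$ with $\ell'=\min(\ell,w)$, which a straight-line program can compute. Each gap accounts for at most $3r$ entries, so the space is $O(rn+w)=O(n+w)$.

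\subsection{Predecessor Queries}
To find the gap containing $x$, set $t=0$ and perform the following round for $s=k^{r-1},\ldots,k,1$. In both steps $i$ ranges over $\{0,\ldots,k-1\}$.

\paragraph*{Step 1: Look for the gap.} If for some $i$ one of the intervals $L[\pre{x}{t+is+s}]$ and $R[\pre{x}{t+is+s}]$ contains $x$, return that interval.

\paragraph*{Step 2: Find the next digit.} Otherwise, find the largest $i$ with $C[\pre{x}{t+is}]>0$, and replace $t$ by $t+is$.\medskip

For correctness, let $[a,b)$ be the gap containing $x$ and let $d$ be its depth. All nonempty intervals in $L$ and $R$ are gaps, so step~1 can return only $[a,b)$. We show by induction that the round for scale $s$, if reached, starts with $t=d_{ks}$. This holds for the first round because $d<k^r$. If it holds for scale $s$, then $d_s$ is one of the $k$ lengths $t+is$. Let $e=d_s+s$. Since $a\leq x<b$, we have, in lexicographic order,
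\begin{equation}\label{eq:between}
    \pre{a}{e}\;\leq\;\pre{x}{e}\;\leq\;\pre{b}{e}.
\end{equation}
\begin{itemize}
    \item Suppose that one of the inequalities is an equality. Then $L$ or $R$ holds $[a,b)$ under the key $\pre{x}{e}$, and step~1 returns it.
    \item Suppose that both are strict. Every element of $S$ is at most $a$ or at least $b$, so none begins with $\pre{x}{e}$. Only prefixes of elements of $S$ have nonzero counters, and therefore $C[\pre{x}{\ell}]=0$ for all $\ell\geq d_s+s$. On the other hand, $x$ shares the first $d$ bits of $a$ and $b$, so $C[\pre{x}{d_s}]=C[\pre{a}{d_s}]>0$. Thus step~2 sets $t=d_s$, as the next round requires.
\end{itemize}
For $s=1$ we have $e=d+1$, so the outer strings in~\eqref{eq:between} differ only in their last bit and the first case must occur. Hence the gap is always found.

By Lemma~\ref{lem:dictionary}, the condition on $i$ in each step is computed by a straight-line program. (All lengths are at most $k^r<w^2$ and fit in a word.) Lemma~\ref{lem:parallel} therefore finds $i$ in constant time, and in step~1 two ordinary lookups then retrieve the interval. The query takes $O(r)=O(1)$ time in the worst case.

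\subsection{Insertions and Deletions}
To \emph{write} a gap $[a,b)$, we compute its depth from the most significant set bit of $a\oplus b$ and make the $3r$ assignments listed in Section~\ref{sec:structure}. To \emph{erase} it, we reset the same entries of $L$ and $R$ to zero and undo its additions to $C$. Both updates begin by finding the gap $[a,b)$ that contains $x$.
\begin{itemize}
    \item $\Insert(x)$: if $x\neq a$, erase $[a,b)$, and then write $[a,x)$ and $[x,b)$.
    \item $\Delete(x)$: if $x=a$, find the gap $[a',x)$ that contains $x-1$, erase both gaps, and then write $[a',b)$.
\end{itemize}
The entries of a gap depend only on its endpoints, and different gaps of one set share no key in $L$ and no key in $R$. The result is therefore exactly the gap table of the new set. An update makes at most two queries and $9r$ assignments, so it takes amortized expected constant time by Lemma~\ref{lem:dictionary}.

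\subsection{Handling the Sentinels and Reducing to Linear Space}\label{sec:linear}
The sentinels stay in the gap table permanently, and two flags record whether they really belong to $S$. Updating a sentinel changes only its flag. A query for $2^w-1$ returns $2^w-1$ if its flag is set, and otherwise becomes a query for $2^w-2$. If a query yields $0$ and the flag of $0$ is not set, there is no predecessor.

The space is already $O(n)$ when $n\geq w$. For smaller sets we follow~\cite{BGS} and use the dynamic fusion tree of P\u{a}tra\c{s}cu and Thorup~\cite{PT2014}, which supports all three operations on the word RAM in $O(n)$ space and $O(1+\log n/\log w)$ time. (Some word RAM solution is unavoidable here, because for $n=o(k)$ a single ultraword exceeds the space bound.) We start with a fusion tree, switch to a gap table when $n$ rises to $2w$, and switch back when $n$ falls to $w$. A switch lists the elements by repeated predecessor queries, inserts them into a fresh structure, and discards the old one. This takes $O(w)$ expected time, including the construction of $I$ and $M$, and at least $w$ updates have occurred since the previous switch or the start. The space is now $O(n)$ at all times and the time bounds are unchanged, which proves Theorem~\ref{thm:main}.

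\section{Conclusion and Open Problems}
Storing gaps reduces a predecessor query to $O(1/\epsilon)$ rounds of parallel lookups and an update to $O(1/\epsilon)$ dictionary assignments. Bille, G{\o}rtz, and Stordalen~\cite{BGS} ask whether updates can take constant time with high probability, and we do not settle this. Apart from the switch for small sets, our reduction is deterministic and worst-case. A dictionary with straight-line lookups and a stronger guarantee for assignments would therefore pass that guarantee on to the gap table for every fixed $\epsilon$.

\appendix

\section{Multiply-Shift and Dynamic Perfect Hashing}\label{sec:appendix}
We recall the arguments of~\cite{Dietzfelbinger1996, Thorup2015} and~\cite{DKMHRT1994} for the two facts quoted in Section~\ref{sec:dictionary}.

\subsection{Pairwise Independence}
Let $\sigma(q)$ be the sum modulo $2^w$ in the definition of $g$. Given $q\neq q'$, choose $j$ with $q_j\neq q'_j$ and write $q'_j-q_j=2^cz$, where $z$ is odd and $c<w/2$. Fix all coefficients except $\alpha_0$ and $\alpha_j$. Since $\alpha_0$ is uniform, $\sigma(q)$ is uniform and independent of $\alpha_j$. Conditioned on $\sigma(q)$, the value $\sigma(q')$ is a constant plus $2^cz\alpha_j$ modulo $2^w$. It is thus uniform on a residue class modulo $2^c$, so its leading $w/2$ bits are uniform.

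\subsection{Supporting Assignments}
We work in phases. If a phase starts with $N$ nonzero values, we keep only their keys, let $m$ be the least power of two greater than $N$, and end the phase after $\lceil m/4\rceil$ assignments. At least $m/4-1$ values are nonzero throughout the phase, so we may use $O(m)$ space. An assignment to a stored key just overwrites its value, even if the new value is zero. The set $K$ of all keys stored during the phase has size at most $2m$ and does not depend on our random choices.

An \emph{attempt} draws $h$, creates $m$ empty buckets with one-slot tables, and adds the keys one at a time, first those already present and then new ones as they arrive. Each bucket keeps a list of its keys, and $b_j$ denotes the size of bucket $j$. When a key joins bucket $j$, we take the old entries out of $T_j$, let $m_j$ be the least power of two that is at least $b_j^2$, and allocate a new table if $m_j$ has grown. We then draw $h_j$ until the entries can be placed without collision. A draw is tested, and if necessary undone, in $O(b_j)$ time, and it fails with probability at most $\binom{b_j}{2}/m_j<1/2$. The table sizes grow geometrically, so the total space and expected time spent on bucket $j$ are $O(1+b_j^2)$.

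If adding a key would make $\sum_j b_j^2$ exceed $12m$, we discard the tables and begin a new attempt. Hence an attempt uses $O(m)$ space in the worst case and $O(m)$ expected time. For the whole set $K$, the expectation of $\sum_j b_j^2$ is at most $|K|+|K|^2/m\leq 6m$. By Markov's inequality, each attempt lasts to the end of the phase with probability at least $1/2$, so the phase takes $O(m)$ expected time. The first phase has $m=1$, and $m$ at most doubles from one phase to the next. We can therefore charge each later phase to the assignments of the phase before it, at constant expected cost per assignment.

\end{document}
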